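\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\clos}{clos}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\vol}{vol}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\cyc}{\ell^2_{0,c}(E)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{define}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\qedsymbol}{$\blacksquare$}

\begin{document}

\title{Coexact $1$-Laplacian spectral gap\\ and non-amenability of a group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

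\begin{abstract}
Let $\Gamma$ be an infinite finitely generated group. Attach a face to every cycle of length at most $D$ in its Cayley graph, and let the Hodge Laplacian $\Delta_1$ act on the $\ell^2$-closure of the finitely supported $1$-cycles. We prove that \emph{if this operator has a spectral gap, then $\Gamma$ is non-amenable or virtually $\Z$}. This replaces exponential growth by non-amenability in a theorem of Dubashinskiy, and settles a conjecture of Hua, Lin, Wang and Zhang. The argument applies to all vertex-transitive graphs.

We also obtain the sharp quantitative statement. If $\Gamma$ is amenable and not virtually cyclic, then the spectral distribution functions on $1$-cycles and on vertices satisfy $N_1(\lambda)\ge N_0(c\lambda)$ near zero. For the same groups, $H^2(\Gamma,\ell^p(\Gamma))$ is non-Hausdorff for all $1<p<\infty$.
\end{abstract}

{\footnotesize\tableofcontents}

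\section{Introduction}\label{sec:intro}

Throughout, $G=(V,E)$ is an infinite connected vertex-transitive graph of finite degree $k$, without loops or multiple edges, and $o\in V$ is a base vertex. The main example is the Cayley graph of a group $\Gamma$ with respect to a finite symmetric generating set $S\not\ni1$; its edges join $x$ to $xs$, and $o=1$. Fix $D\ge3$ and let $F$ be the set of simple cycles in $G$ of length at most $D$. We call them \emph{faces}. The resulting $2$-complex need not be simply connected, so $\Gamma$ need not be finitely presented.

Orient all edges and faces arbitrarily. Cochains are real-valued and change sign when an orientation is reversed. We have bounded operators
$$
\ell^2(V)\xrightarrow{\ d\ }\ell^2(E)\xrightarrow{\ d\ }\ell^2(F),
$$
where $du(x,y)=u(y)-u(x)$ and $df(\sigma)$ is the sum of $f$ along $\sigma$. Both adjoints are denoted by $\partial$. Put $L:=\partial d$ on $\ell^2(V)$ and $\Delta_1:=d\partial+\partial d$ on $\ell^2(E)$. A \emph{finite cycle} is a finitely supported $f$ on $E$ with $\partial f=0$. As in \cite{Du25}, let $\cyc$ be the closure of the space of finite cycles. There is an orthogonal decomposition
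\begin{equation}\label{eq:hodge}
\ell^2(E)=\clos d\ell^2(V)\ \oplus\ \mathcal H\ \oplus\ \cyc,
\end{equation}
which defines $\mathcal H$. The operator $\Delta_1$ preserves the three summands and acts on them as $d\partial$, $0$ and $\partial d$, respectively. Put
$$
\lambda_0:=\inf\spec L,\qquad
\lambda_1:=\inf\spec\big(\Delta_1|_{\cyc}\big)=\inf\left\{\frac{\|df\|^2}{\|f\|^2}: f\ne0\text{ is a finite cycle}\right\}.
$$

\begin{define}
The graph $G$ has a \emph{coexact $1$-Laplacian spectral gap}, for the given $D$, if $\lambda_1>0$.
\end{define}

By Kesten's theorem \cite{K59}, a group is non-amenable exactly when $\lambda_0>0$. Dubashinskiy \cite[Theorem 1.5]{Du25} proved that an infinite finitely presented group with $\lambda_1>0$ has exponential growth or is virtually $\Z$. He asked what happens for the amenable Baumslag--Solitar groups $\mathrm{BS}(1,m)$. Hua, Lin, Wang and Zhang \cite[Theorems 1.2 and 1.3]{HLWZ26} showed that there is no gap for these groups when $m\ge2$, nor for finitely presented amenable groups with ordinary Betti number $b_1\ge2$. They conjectured that no finitely presented amenable group has a gap unless it is virtually cyclic \cite[Conjecture 1.4]{HLWZ26}. Our first result proves this in a wider setting.

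\begin{theorem}\label{th:main}
An amenable vertex-transitive graph has a coexact $1$-Laplacian spectral gap for some $D$ if and only if it has linear growth. In particular, an infinite finitely generated group with such a gap is non-amenable or virtually $\Z$.
\end{theorem}

The conjecture is formulated for presentation complexes. The routine translation is given in the Appendix.

\begin{corollary}\label{cor:conj}
Let $X$ be the Cayley $2$-complex of a finite presentation of an amenable group which is not virtually cyclic. Then $0$ lies in the spectrum of the Hodge Laplacian of $X$ restricted to the closure of the image of $\partial\colon\ell^2(X^{(2)})\to\ell^2(X^{(1)})$, where $X^{(j)}$ is the set of $j$-cells.
\end{corollary}

The next question is how much spectrum there must be near zero. Let $\Pi_\lambda$ be the spectral projection of $\Delta_1|_{\cyc}$ for $[0,\lambda]$, extended by zero to $\ell^2(E)$. Define
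$$
N_0(\lambda):=\langle\one_{[0,\lambda]}(L)\one_o,\one_o\rangle,\qquad
N_1(\lambda):=\frac12\sum_{e\ni o}\langle\Pi_\lambda\one_e,\one_e\rangle,\qquad
\beta:=\frac12\sum_{e\ni o}\langle\pr_{\mathcal H}\one_e,\one_e\rangle .
$$
For a Cayley graph, $\beta$ is the first $\ell^2$-Betti number of the group. It vanishes for all amenable $G$ (\cite{CG86}, \cite{MS95}; see Lemma \ref{lem:beta}). The faces will enter our estimates only through the number
$$
\Theta:=1+\sum_{\sigma\in F,\ \sigma\ni o}|\sigma|^3,
$$
where $|\sigma|$ is the length of $\sigma$.

\begin{theorem}\label{th:density}
Let $\Gamma$ be a finitely generated amenable group which is not virtually cyclic. For any $S$ and $D$ there is $c>0$ such that
$$
N_1(\lambda)\ge N_0(c\lambda),\qquad 0<\lambda\le1 .
$$
Amenability may be weakened to $\beta=0$. If $\Gamma$ is not virtually nilpotent, one can take $c=c_*/\Theta$ with an absolute constant $c_*>0$.
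\end{theorem}

This is optimal up to the value of $c$. The reverse inequality, with another constant, holds near zero for $\Z^m$ and for some groups of exponential growth (Section \ref{sec:examples}). When the complex is simply connected, the numbers $\alpha_{j+1}=\liminf_{\lambda\to0}\log N_j(\lambda^2)/\log\lambda$, $j=0,1$, are the first two Novikov--Shubin invariants, see \cite[Chapter 2]{L02}. Hence $\alpha_2\le\alpha_1$ for every finitely presented amenable group which is not virtually cyclic. The function $N_0$ is known for many amenable groups \cite{BPS12}, and each lower bound for it now gives one for $N_1$. For the decay on forms in the nilpotent case, see Rumin \cite{R01}.

Theorem \ref{th:main} also has a cohomological form, valid for all exponents $1<p<\infty$.

\begin{theorem}\label{th:lp}
Let $\Gamma$ be a finitely generated amenable group and $1<p<\infty$. If $\Gamma$ is virtually cyclic, then $H^2(\Gamma,\ell^p(\Gamma))=0$. Otherwise this space is not Hausdorff, and in particular is nonzero.
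\end{theorem}

All these results come from one inequality. Call $G$ \emph{unimodular} if some vertex-transitive group $\mathcal G$ of its automorphisms satisfies the mass transport principle:
\begin{equation}\label{eq:mtp}
\sum_{x\in V}\theta(o,x)=\sum_{x\in V}\theta(x,o)\quad\text{for every $\mathcal G$-invariant }\theta\colon V\times V\to[0,\infty].
\end{equation}
Cayley graphs are unimodular, with $\mathcal G=\Gamma$. So are amenable vertex-transitive graphs, by a theorem of Soardi and Woess \cite{SW90}; see also \cite[Chapter 8]{LP16}.

\begin{lemma}[on counting]\label{lem:count}
Let $G$ be unimodular. For all $0<\lambda\le1$ and all integers $n\ge1$,
\begin{equation}\label{eq:count}
N_0(\lambda)-N_0(\lambda/2)\le16n\,\Big(N_0(\lambda/n^2)+\beta+N_1(8\Theta\lambda)\Big).
\end{equation}
\end{lemma}

Let us compare our argument with the earlier ones. In \cite{Du25}, a long embedded loop is spread out using a polynomial approximation to $\Delta_1^{-1}$, and the conclusion is a lower bound for the volume of balls. Volume alone cannot exclude amenable groups of exponential growth. The results of \cite{HLWZ26} quoted above use a particular presentation or the hypothesis $b_1\ge2$. We start instead from the low spectrum of $L$, which amenability always provides, and turn it into low spectrum of $\Delta_1$ by taking Wronskians. We do this by means of the spectral embedding, used as in the work of Lyons and Oveis Gharan \cite{LO18}. For Theorem \ref{th:density} we also need the theorem of Breuillard, Green and Tao \cite{BGT12} on sets of small doubling. For this reason we prove that theorem only for Cayley graphs, and give no numerical value of $c_*$.

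\medskip

The plan is as follows. Section \ref{sec:motivation} describes the idea and is not needed for the proofs. In Section \ref{sec:embedding} we construct and estimate the Wronskian operator. Lemma \ref{lem:count} and Theorem \ref{th:main} are proved in Section \ref{sec:dimension}, Theorem \ref{th:density} in Section \ref{sec:doubling}, and Theorem \ref{th:lp} in Section \ref{sec:lp}. Section \ref{sec:examples} discusses sharpness. Several standard facts are proved in the Appendix.

\medskip

\noindent{\bf Some notation.} The number of vertices at distance at most $r$ from $o$ is $\vol(r)$. \emph{Linear growth} means $\sup_{r\ge1}\vol(r)/r<\infty$. An oriented edge $e$ goes from $e^-$ to $e^+$. A \emph{cell} is a vertex, an edge or a face; $\one_c$ is the basis vector of a cell $c$, and $|c|$ is its number of vertices. We write $\pr_Y$ for the orthogonal projection onto $Y$. Norms without a subscript are Hilbert space norms or operator norms.

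\section{Motivation: Wronskians of eigenfunctions}\label{sec:motivation}

For two functions $\phi,\psi$ on $V$, consider the $1$-cochain
$$
W(x,y)=\phi(x)\psi(y)-\phi(y)\psi(x),
$$
the discrete version of $\phi\,d\psi-\psi\,d\phi$. Green's identity gives $\partial W=\phi L\psi-\psi L\phi$. So $W$ is divergence free if $\phi$ and $\psi$ are eigenfunctions with the same eigenvalue $\lambda$. This is classical: on a round sphere, two coordinate functions produce a rotation field in this way.

Now $W$ is linear in the gradients of $\phi$ and $\psi$, whereas $dW$, the analogue of $2\,d\phi\wedge d\psi$, is quadratic in them. For functions of size $1$ and small $\lambda$, one therefore expects $W$ to have size $\sqrt\lambda$ and $dW$ to have size $\lambda$. This is incompatible with a gap.

An infinite graph may have no eigenfunctions in $\ell^2$. We use functions with spectrum in a window of width about $\lambda/n$, and then $W$ is only approximately divergence free. Such a cochain could still be a gradient, provided that its frequency for $d\partial$ is at most about $\lambda/n^2$. This is what happens on $\Z$. However, the best window yields a family of Wronskians of dimension about $N_0(\lambda)/n$, while the gradients in question have dimension about $N_0(\lambda/n^2)$. The two numbers are comparable on $\Z$. If the growth is faster than linear, the second can be made much smaller than the first. Lemma \ref{lem:count} is the rigorous form of this comparison.

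\section{Spectral embedding}\label{sec:embedding}

Let $G$ be unimodular, with $\mathcal G$ as in \eqref{eq:mtp}. The group $\mathcal G$ acts on $\ell^2(V)$, $\ell^2(E)$ and $\ell^2(F)$ by signed permutations of the basis vectors. A bounded operator between two of these spaces is \emph{invariant} if it commutes with the action. Examples are $d$, $\partial$ and the spectral projections of the Laplacians. For an invariant operator $A$ acting in one of the three spaces, put
$$
\tau(A):=\sum_{c\ni o}\frac1{|c|}\langle A\one_c,\one_c\rangle ,
$$
the sum being over cells of the relevant dimension. This is the usual von Neumann trace. Thus $N_0(\lambda)=\tau(\one_{[0,\lambda]}(L))$, $N_1(\lambda)=\tau(\Pi_\lambda)$ and $\beta=\tau(\pr_{\mathcal H})$. The next two lemmas are standard, and we recall their proofs in the Appendix.

\begin{lemma}\label{lem:trace}
For invariant operators the following hold.
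\begin{enumerate}
\item $\tau(AB)=\tau(BA)$ whenever both products are defined.
\item If $M\ge0$ and $A\le B$, then $\tau(MA)\le\tau(MB)$. In particular, $\tau(MR)\le\|M\|\tau(R)$ for $M,R\ge0$.
\item $N_0(0)=0$, and the operator $\one_{(0,\eta]}(d\partial)$ on $\ell^2(E)$ has trace $N_0(\eta)$. The first summand in \eqref{eq:hodge} is the range of $\one_{(0,\infty)}(d\partial)$, a projection of trace $1$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:beta}
If $G$ is amenable, then $\lambda_0=0$ and $\beta=0$.
\end{lemma}

Let $I\subset[0,\lambda]$ be an interval, $P:=\one_I(L)$ and $m:=\tau(P)$. Suppose that $m>0$. The normalized \emph{spectral embedding} associated with $I$ is
$$
\Phi\colon V\to\ell^2(V),\qquad\Phi(x):=m^{-1/2}P\one_x .
$$
By transitivity, every $\Phi(x)$ is a unit vector, and the number $a:=\langle L\Phi(x),\Phi(x)\rangle$ does not depend on $x$. It lies in the closure of $I$. The kernel $\langle\Phi(x),\Phi(y)\rangle=m^{-1}\langle P\one_x,\one_y\rangle$ is $\mathcal G$-invariant, and
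\begin{equation}\label{eq:mass}
\sum_{y\in V}\langle\Phi(x),\Phi(y)\rangle^2=\frac1m .
\end{equation}
Since $P$ commutes with $L$, we have
\begin{equation}\label{eq:lap}
\sum_{y\sim x}\big(\Phi(x)-\Phi(y)\big)=L\Phi(x).
\end{equation}
Taking the inner product with $2\Phi(x)$ gives
\begin{equation}\label{eq:energy}
\sum_{y\sim x}\|\Phi(x)-\Phi(y)\|^2=2a .
\end{equation}
In particular, the image of each edge has length at most $\sqrt{2a}$, and so
\begin{equation}\label{eq:near}
\langle\Phi(x),\Phi(y)\rangle=1-\tfrac12\|\Phi(x)-\Phi(y)\|^2\ge1-\lambda\dist(x,y)^2 .
\end{equation}
For $I=[0,\lambda]$, relations \eqref{eq:mass} and \eqref{eq:near} give the following bound of Lyons and Oveis Gharan \cite{LO18}:
\begin{equation}\label{eq:volume}
N_0(\lambda)\le\frac4{\vol\big((2\lambda)^{-1/2}\big)},\qquad\lambda>0 .
\end{equation}

We now introduce the Wronskians. For $u,v\in\ell^2(V)$ put $u\wedge v:=(u\otimes v-v\otimes u)/\sqrt2$, so that
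$$
\|u\wedge v\|^2=\|u\|^2\|v\|^2-\langle u,v\rangle^2 .
$$
For an oriented edge put $w(e):=\Phi(e^-)\wedge\Phi(e^+)$. This vector changes sign with the orientation. For finitely supported $f$ on $E$, define
$$
Tf:=\sum_{e\in E}f(e)\,w(e)\in\ell^2(V)\otimes\ell^2(V).
$$

\begin{lemma}[on Wronskians]\label{lem:wronsk}
Suppose that $\lambda\le1$ and that $I$ has length $\eps$. Then $T$ extends to a bounded operator on $\ell^2(E)$, the operator $M:=T^*T$ is invariant, and
$$
\|M\|\le\frac{2\lambda}m,\qquad
\tau(M)\ge\frac a2,\qquad
\tau(M\,d\partial)\le\frac{\eps^2}4,\qquad
\tau(M\,\partial d)\le\Theta a^2 .
$$
\end{lemma}

\begin{proof}
\emph{The norm.} We have
$$
w(e)=\Phi(e^-)\wedge\big(\Phi(e^+)-\Phi(e^-)\big)=\Phi(e^-)\wedge m^{-1/2}P\partial\one_e .
$$
Thus $T$ is the composition of three maps. The first is $f\mapsto\sum_ef(e)\Phi(e^-)\otimes\one_e$, an isometry into $\ell^2(V)\otimes\ell^2(E)$. The second is $1\otimes m^{-1/2}P\partial$. Its norm is at most $\sqrt{\lambda/m}$, because $\|P\partial\|^2=\|PLP\|\le\lambda$. The third is $u\otimes v\mapsto u\wedge v$, of norm $\sqrt2$. Hence $\|M\|\le2\lambda/m$. The matrix entries
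$$
\langle w(e),w(e')\rangle=\langle\Phi(e^-),\Phi(e'^-)\rangle\langle\Phi(e^+),\Phi(e'^+)\rangle-\langle\Phi(e^-),\Phi(e'^+)\rangle\langle\Phi(e^+),\Phi(e'^-)\rangle
$$
are $\mathcal G$-invariant, so $M$ is invariant.

\emph{The trace.} Let $l(e):=\|\Phi(e^+)-\Phi(e^-)\|$. By \eqref{eq:energy}, $l(e)^2\le2a\le2$. Therefore
$$
\|w(e)\|^2=1-\big(1-l(e)^2/2\big)^2=l(e)^2\big(1-l(e)^2/4\big)\ge l(e)^2/2 .
$$
Using \eqref{eq:energy} again, we get $\tau(M)=\frac12\sum_{e\ni o}\|w(e)\|^2\ge a/2$.

\emph{The divergence.} Let $t$ be the midpoint of $I$. By \eqref{eq:lap} and the identity $\Phi(o)\wedge\Phi(o)=0$,
$$
Td\one_o=\sum_{y\sim o}\Phi(y)\wedge\Phi(o)=\big(k\Phi(o)-L\Phi(o)\big)\wedge\Phi(o)=\Phi(o)\wedge(L-t)\Phi(o).
$$
Since $\Phi(o)$ is a unit vector in the range of $P$, this has norm at most $\eps/2$. So $\tau(Md\partial)=\tau(\partial Md)=\|Td\one_o\|^2\le\eps^2/4$.

\emph{The curl.} Let $\sigma$ be a face with consecutive vertices $x_0,x_1,\dots,x_r=x_0$. The increments $\Phi(x_{i+1})-\Phi(x_i)$ sum to zero, so
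$$
T\partial\one_\sigma=\sum_{i=0}^{r-1}\Phi(x_i)\wedge\Phi(x_{i+1})
=\sum_{i=0}^{r-1}\big(\Phi(x_i)-\Phi(x_0)\big)\wedge\big(\Phi(x_{i+1})-\Phi(x_i)\big).
$$
The $i$th term on the right has norm at most $i\sqrt{2a}\cdot\sqrt{2a}$. Hence $\|T\partial\one_\sigma\|\le r^2a$, and
$$
\tau(M\partial d)=\tau(dM\partial)=\sum_{\sigma\ni o}\frac{\|T\partial\one_\sigma\|^2}{|\sigma|}\le\Theta a^2.\qedhere
$$
\end{proof}

\section{Dimension argument}\label{sec:dimension}

\begin{proof}[Proof of Lemma \ref{lem:count}]
Divide $(\lambda/2,\lambda]$ into $n$ half-open intervals of length $\eps=\lambda/(2n)$. Let $I$ be one of them, and put
$$
\eta:=\lambda/n^2,\qquad\Lambda:=8\Theta\lambda .
$$
It suffices to show that $m=\tau(\one_I(L))$ satisfies
\begin{equation}\label{eq:window}
m\le16\big(N_0(\eta)+\beta+N_1(\Lambda)\big),
\end{equation}
since \eqref{eq:count} follows by summing over $I$. We may assume $m>0$. Take $M$ and $a$ from Lemma \ref{lem:wronsk}; here $\lambda/2\le a\le\lambda$.

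On $\ell^2(E)$ consider
$$
Q_0:=\one_{(\eta,\infty)}(d\partial),\qquad Q_1:=\one_{(\Lambda,\infty)}(\partial d),\qquad R:=1-Q_0-Q_1 .
$$
The ranges of $Q_0$ and $Q_1$ lie in the first and third summands of \eqref{eq:hodge}, respectively. So $R$ is a projection, and
$$
R=\one_{(0,\eta]}(d\partial)+\pr_{\mathcal H}+\Pi_\Lambda,\qquad\tau(R)=N_0(\eta)+\beta+N_1(\Lambda).
$$
We have $Q_0\le d\partial/\eta$ and $Q_1\le\partial d/\Lambda$. By Lemmas \ref{lem:trace} and \ref{lem:wronsk},
$$
\tau(MQ_0)\le\frac{\eps^2}{4\eta}=\frac\lambda{16}\le\frac a8,\qquad
\tau(MQ_1)\le\frac{\Theta a^2}\Lambda=\frac{a^2}{8\lambda}\le\frac a8 .
$$
As $\tau(M)\ge a/2$, it follows that
$$
\frac\lambda8\le\frac a4\le\tau(MR)\le\|M\|\,\tau(R)\le\frac{2\lambda}m\,\tau(R).
$$
This is \eqref{eq:window}.
\end{proof}

The first consequence is an explicit comparison of the two gaps, which does not assume amenability.

\begin{corollary}\label{cor:gaps}
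If $G$ is unimodular, $\beta=0$, and $G$ is not of linear growth, then
$$\lambda_1\le8\Theta\lambda_0 .$$
\end{corollary}

\begin{proof}
Suppose first that $\lambda_0<1$. There are $\lambda\in(\lambda_0,1]$ arbitrarily close to $\lambda_0$ with $N_0(\lambda)>N_0(\lambda/2)$. Indeed, $N_0$ is positive on $(\lambda_0,\infty)$. If $\lambda_0>0$, any $\lambda<2\lambda_0$ in this range will do. If $\lambda_0=0$, use the fact that $N_0(\lambda)\to N_0(0)=0$ as $\lambda\to0$.

Fix such a $\lambda$. For $n=2r$ with $r$ a positive integer, \eqref{eq:volume} gives
$$
nN_0(\lambda/n^2)\le8r/\vol(r).
$$
Since the growth is not linear, the right-hand side takes arbitrarily small values. If $N_1(8\Theta\lambda)$ were zero, this would contradict \eqref{eq:count}. So $\lambda_1\le8\Theta\lambda$, and we let $\lambda$ tend to $\lambda_0$.

Now let $\lambda_0\ge1$. We have $k\ge3$, so the projection onto $\cyc$ has trace $k/2-1>0$. By the Cauchy--Schwarz inequality, $\|df\|^2\le\Theta\|f\|^2$ on $\ell^2(E)$. Hence $\lambda_1\le\Theta$.
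\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $G$ be amenable and not of linear growth. Then $G$ is unimodular, and $\lambda_0=\beta=0$ by Lemma \ref{lem:beta}. Corollary \ref{cor:gaps} gives $\lambda_1=0$ for every $D$. An infinite group of linear growth is virtually $\Z$ \cite{WD84}, so the assertion about groups follows.

Conversely, let $G$ have linear growth. A vertex-transitive graph of polynomial growth is quasi-isometric to a virtually nilpotent group \cite{T85}, so $G$ is quasi-isometric to $\Z$. By transitivity and compactness, $G$ contains a two-sided infinite geodesic $\gamma$. A quasi-isometric embedding of $\Z$ into itself has coarsely dense image. Hence all vertices lie within some distance $\rho$ of $\gamma$.

For each vertex outside $\gamma$, choose an edge leading to a vertex closer to $\gamma$. Together with $\gamma$, these edges form a spanning tree. Each edge $e$ outside the tree closes a unique simple cycle $\sigma_e$ with it, which we orient along $e$. Its length is at most $4\rho+2$. Take $D\ge4\rho+2$. A tree supports no nonzero finite cycle, so every finite cycle $f$ equals $\sum_ef(e)\,\partial\one_{\sigma_e}$, the sum being over edges outside the tree. The faces $\sigma_e$ are distinct, so
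$$
\|f\|^2=\sum_ef(e)\,df(\sigma_e)\le\|f\|\,\|df\| .
$$
Thus $\lambda_1\ge1$.
\end{proof}

\section{Reverse doubling}\label{sec:doubling}

From now on, $G$ is a Cayley graph of $\Gamma$. To prove Theorem \ref{th:density} we must apply \eqref{eq:count} with $n$ independent of $\lambda$. This requires a decay estimate for $N_0$ that holds at every small scale. We use the following result.

\begin{theorem}[{\cite[Corollary 1.7]{BGT12}}]\label{th:bgt}
For each $K\ge1$ there is an integer $r(K)$ with the following property. If $A$ is a finite non-empty subset of a group and $\card(AA)\le K\card A$, then $A$ is covered by at most $r(K)$ right cosets of a virtually nilpotent subgroup.
\end{theorem}

As observed in \cite{BGT12}, if such a set $A\subset\Gamma$ contains the ball of radius $r(K)$ about $1$, then $\Gamma$ is virtually nilpotent. Indeed, the Schreier graph of the subgroup is connected and has a ball of radius $r(K)$ with at most $r(K)$ vertices, so it is finite.

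\begin{lemma}\label{lem:64}
There is an absolute constant $\lambda_*\in(0,1]$ such that, if $\Gamma$ is not virtually nilpotent, then
$$N_0(64\lambda)\ge64N_0(\lambda),\qquad0<\lambda\le\lambda_* .$$
\end{lemma}

\begin{proof}
Put $\lambda_*:=1/(8\,r(2048)^2)$. Suppose that $\lambda\le\lambda_*$ and $N_0(64\lambda)<64m$, where $m:=N_0(\lambda)$. In particular, $m>0$. Let $\Phi$ be the spectral embedding for $I=[0,\lambda]$, and put
$$
\varphi(g):=\langle\Phi(1),\Phi(g)\rangle,\qquad A:=\{g\in\Gamma:|\varphi(g)|\ge7/8\}.
$$
By \eqref{eq:near}, $A$ contains the ball of radius $r(2048)$ about $1$. We show that $A$ has small doubling.

The function
$$
\varrho(x,y):=\min_\pm\|\Phi(x)\pm\Phi(y)\|=\sqrt{2-2|\varphi(x^{-1}y)|}
$$
is a left-invariant pseudometric, and $A=\{g:\varrho(1,g)\le1/2\}$. So for $g\in AA$ we have $\varrho(1,g)\le1$, that is, $|\varphi(g)|\ge1/2$. By \eqref{eq:mass},
\begin{equation}\label{eq:AA}
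\card(AA)\le4/m .
\end{equation}

To bound $\card A$ from below, consider the operator $\Psi$ on $\ell^2(\Gamma)$ with matrix $\langle\Phi(x),\Phi(y)\rangle^{32}$. It is invariant, and it is bounded since its row sums are at most $1/m$. It is non-negative, being the Gram matrix of the vectors $\Phi(x)^{\otimes32}$. We have $\tau(\Psi)=1$. Also, by convexity and \eqref{eq:energy},
$$
\tau(\Psi L)=\sum_{s\in S}\big(1-\varphi(s)^{32}\big)\le32\sum_{s\in S}\big(1-\varphi(s)\big)\le32\lambda .
$$
Let $Q:=\one_{[0,64\lambda]}(L)$. Since $1-Q\le L/(64\lambda)$, we get $\tau(\Psi Q)\ge1/2$. The Cauchy--Schwarz inequality then gives
$$
\frac14\le\langle Q\one_o,\Psi\one_o\rangle^2\le N_0(64\lambda)\sum_g\varphi(g)^{64}\le64m\sum_g\varphi(g)^{64}.
$$
On the other hand, $(7/8)^6<1/2$, so \eqref{eq:mass} yields
$$
\sum_g\varphi(g)^{64}\le\card A+(7/8)^{62}\sum_g\varphi(g)^2\le\card A+\frac1{512m}.
$$
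Hence $\card A\ge1/(512m)$. With \eqref{eq:AA} this gives $\card(AA)\le2048\card A$. By Theorem \ref{th:bgt} and the observation after it, $\Gamma$ is virtually nilpotent, a contradiction.
\end{proof}

\begin{lemma}[on reverse doubling]\label{lem:rd}
If $\Gamma$ is not virtually cyclic, there are $C_0\ge1$ and $\lambda'\in(0,1]$ such that
\begin{equation}\label{eq:rd}
N_0(t\lambda)\le C_0\,t\,N_0(\lambda),\qquad0<t\le1,\quad0<\lambda\le\lambda' .
\end{equation}
If $\Gamma$ is not virtually nilpotent, one can take $C_0=64$ and $\lambda'=\lambda_*$.
\end{lemma}

\begin{proof}
If $\Gamma$ is not virtually nilpotent, choose $j\ge0$ with $64^{-j-1}<t\le64^{-j}$ and apply Lemma \ref{lem:64} $j$ times.

If $\Gamma$ is virtually nilpotent, then $\vol(r)\asymp r^\nu$ for $r\ge1$, with an integer $\nu$ \cite{B72}. Here $\nu\ge2$, as $\Gamma$ is not virtually cyclic. So \eqref{eq:rd} follows from the classical estimate $N_0(\lambda)\asymp\lambda^{\nu/2}$ for small $\lambda$, whose proof we recall. The upper bound is \eqref{eq:volume}. For the lower one, take $u:=\max(r-\dist(o,\cdot),0)$ with $r\ge1$. Then $\|du\|^2\le k\vol(r)\le Cr^{-2}\|u\|^2$, with $C$ independent of $r$. The projection $Q:=\one_{[0,2C/r^2]}(L)$ has matrix entries bounded by $N_0(2C/r^2)$, so
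$$
\tfrac12\|u\|^2\le\langle Qu,u\rangle\le N_0(2C/r^2)\,\|u\|_1^2\le N_0(2C/r^2)\vol(r)\,\|u\|^2 .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:density}]
By Lemma \ref{lem:beta}, it is enough to treat the case $\beta=0$. Take $C_0$ and $\lambda'$ from Lemma \ref{lem:rd}. Let $J$ be the least integer with $2^J\ge2C_0$, and put $n:=\lceil64JC_0\rceil$. For $\lambda\le\lambda'$, add up the inequalities \eqref{eq:count} for $\lambda,\lambda/2,\dots,\lambda/2^{J-1}$. Using monotonicity and \eqref{eq:rd}, we obtain
\begin{align*}
\tfrac12N_0(\lambda)\le N_0(\lambda)-N_0(2^{-J}\lambda)
&\le16nJ\big(N_0(\lambda/n^2)+N_1(8\Theta\lambda)\big)\\
&\le\tfrac14N_0(\lambda)+16nJ\,N_1(8\Theta\lambda).
\end{align*}
So $N_0(\lambda)\le C_1N_1(8\Theta\lambda)$ with $C_1:=64nJ$. One more application of \eqref{eq:rd} gives
$$
N_0\big(\lambda/(C_0C_1)\big)\le N_1(8\Theta\lambda),\qquad0<\lambda\le\lambda' .
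$$
For $0<s\le1$, take $\lambda=\lambda's/(8\Theta)$. Then $N_1(s)\ge N_1(\lambda's)\ge N_0(cs)$ with $c:=\lambda'/(8\Theta C_0C_1)$. If $\Gamma$ is not virtually nilpotent, then $\lambda'$, $C_0$ and $C_1$ are absolute constants.
\end{proof}

\section{Cohomological argument}\label{sec:lp}

Fix $1<p<\infty$ and let $q=p/(p-1)$. We pass from $\ell^2$ to $\ell^p$ by the standard device of summing translates with random signs.

\begin{lemma}\label{lem:signs}
Let $\Gamma$ be amenable and not virtually cyclic. For all $D\ge3$ and $\delta>0$ there is a finite cycle $Y\ne0$ with
$$\|dY\|_p\,\|Y\|_q\le\delta\,\|Y\|_2^2 .$$
\end{lemma}

\begin{proof}
Let $\eps>0$. By Theorem \ref{th:main} there is a finite cycle $z$ with $\|z\|_2=1$ and $\|dz\|_2\le\eps$. Let $B$ be the set of endpoints of the edges in $\supp z$. By amenability there is a finite non-empty $A\subset\Gamma$ with $\card(AB)\le2\card A$. Put
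$$
Y:=\sum_{g\in A}\xi_g\,gz,
$$
where $gz$ is the left translate of $z$ and the $\xi_g$ are independent uniform signs. Then $Y$ is a finite cycle, and $\mathbb E\|Y\|_2^2=\card A$.

The group acts freely on vertices, so the stabilizer of an edge has order at most $2$ and that of a face has order at most $D$. Hence, for every edge $e$ and face $\sigma$,
$$
\sum_{g\in A}(gz)(e)^2\le2,\qquad\sum_{g\in A}(g\,dz)(\sigma)^2\le D\eps^2 .
$$
Both $Y$ and $dY$ are supported on cells meeting $AB$, and there are at most $2(k+\Theta)\card A$ such edges and faces. By Khintchine's inequality,
$$
\mathbb E\|Y\|_q^q\le C^q\card A,\qquad\mathbb E\|dY\|_p^p\le C^p\eps^p\card A,
$$
where $C$ depends only on $G$, $D$ and $p$. H\"older's inequality gives $\mathbb E\big(\|dY\|_p\|Y\|_q\big)\le C^2\eps\,\mathbb E\|Y\|_2^2$. If $C^2\eps<\delta$, then $\delta\|Y\|_2^2-\|dY\|_p\|Y\|_q$ has positive expectation, so it is positive for some choice of signs.
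\end{proof}

We also need a remark on closed paths. The sum of a cochain $f$ along a closed path of length at most $D$ is a sum of at most $D$ terms $\pm df(\sigma)$, where the vertices of each $\sigma$ lie on the path. To see this, erase simple cycles and backtracks successively. Consequently, for a family of such paths in which each vertex is visited by at most $b$ members,
\begin{equation}\label{eq:paths}
\sum_\gamma\Big|\sum_{e\in\gamma}f(e)\Big|^p\le b\,D^p\,\|df\|_p^p .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:lp}]
With coefficients in a real vector space, restriction to a subgroup of finite index is injective on cohomology. The groups $\Z$ and $\{1\}$ have no cohomology in degree $2$. This proves the first assertion.

Let $\Gamma$ be amenable and not virtually cyclic. We let it act on $\ell^p(\Gamma)$ by right translations. The space $C^j$ of maps $\Gamma^j\to\ell^p(\Gamma)$ is a Fr\'echet space for the topology of pointwise convergence, and $H^2$ carries the induced quotient topology. The differential $\mathsf d\colon C^1\to C^2$ is
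$$
\mathsf dc(g,h)(x)=c(g)(x)+c(h)(xg)-c(gh)(x).
$$
Suppose that $H^2$ is Hausdorff, that is, $\mathsf dC^1$ is closed. By the open mapping theorem, there are a finite set $\Omega\subset\Gamma^2$ and a constant $C$ with the following property. If $c\in C^1$ and $\|\mathsf dc(g,h)\|_p<t$ for all $(g,h)\in\Omega$, then some $c'\in C^1$ satisfies
$$
\mathsf dc'=\mathsf dc,\qquad\max_{s\in S}\|c'(s)\|_p\le Ct .
$$

Choose a shortest word for each $g\in\Gamma$. Take $D\ge3$ so large that, for each $(g,h)\in\Omega$, the words for $g$, $h$ and $gh$ have total length at most $D$. Given a finite cycle $Y$, let $c(g)(x)$ be the sum of $Y$ along the path which starts at $x$ and reads the word for $g$. Then $\mathsf dc(g,h)(x)$ is the sum of $Y$ along a closed path. For fixed $(g,h)\in\Omega$, these paths are the translates of one path of length at most $D$. By \eqref{eq:paths}, $\|\mathsf dc(g,h)\|_p\le D^2\|dY\|_p$.

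Take any $t>D^2\|dY\|_p$ and the corresponding $c'$. Put $u(g):=(c-c')(g)(1)$. The identity $\mathsf d(c-c')=0$ gives $(c-c')(s)(x)=u(xs)-u(x)$. Therefore
$$
(Y-du)(x,xs)=c'(s)(x),\qquad\|Y-du\|_p\le kCt .
$$
Since $Y$ is a finite cycle, it pairs to zero with $du$. So $\|Y\|_2^2=\langle Y-du,Y\rangle\le kCt\,\|Y\|_q$. Letting $t$ decrease, we find that
$$
\|Y\|_2^2\le kCD^2\,\|dY\|_p\,\|Y\|_q
$$
for every finite cycle $Y$. This contradicts Lemma \ref{lem:signs}.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{$\Z^m$}

Take the standard generators and $D=4$, so that the faces are the unit squares. Under the identification $\ell^2(E)=\ell^2(\Z^m)^m$, the operator $\Delta_1$ acts as $L$ in each coordinate. Thus $\tau(\one_{[0,\lambda]}(\Delta_1))=mN_0(\lambda)$. The first summand of \eqref{eq:hodge} contributes $N_0(\lambda)$ and the second contributes nothing, so
$$N_1=(m-1)N_0 .$$
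Hence Theorem \ref{th:density} is sharp for each $m\ge2$. For $m=1$ we have $N_1=0$ and $N_0(\lambda)\asymp\sqrt\lambda$, which shows that the factor $n$ in \eqref{eq:count} cannot be replaced by $o(n)$.

\subsection{A group of exponential growth}

Let $H$ be a polycyclic group of exponential growth, and mark the objects related to its Cayley graph by $H$. It is known \cite{BPS12} that $-\log N_0^H(\lambda)\asymp\lambda^{-1/2}$ for small $\lambda$. Consider $\Gamma=H\times H$ with the product graph and any $D\ge4$. Write a $1$-cochain as
$$
f=(f',f'')\in\big(\ell^2(E_H)\otimes\ell^2(H)\big)\oplus\big(\ell^2(H)\otimes\ell^2(E_H)\big).
$$
Keeping only the faces which are products of two edges, we get
\begin{align*}
\langle\Delta_1f,f\rangle&\ge\|(\partial\otimes1)f'+(1\otimes\partial)f''\|^2+\|(d\otimes1)f''-(1\otimes d)f'\|^2\\
&\ge\|(1\otimes d)f'\|^2+\|(d\otimes1)f''\|^2,
\end{align*}
since the cross terms cancel. So $\Delta_1\ge(1\otimes L_H)\oplus(L_H\otimes1)$. The min-max principle for the trace gives $N_1(\lambda)\le k_HN_0^H(\lambda)$. Also $N_0(2\lambda)\ge N_0^H(\lambda)^2$. Together these imply $N_1(\lambda)\le N_0(C\lambda)$ for some $C$ and all small $\lambda$. Thus Theorem \ref{th:density} is sharp also among groups of exponential growth.

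\subsection{Non-amenable groups}

Non-amenability does not imply a coexact gap. Let $\Gamma=\mathbb F_2\times\Z$, for which $\beta=0$. On the Cayley tree of the free group $\mathbb F_2$ there is a nonzero square-summable $1$-cochain $\omega$ with $\partial\omega=0$. For finitely supported $\chi$ on $\Z$, let $f$ equal $\omega\otimes\chi$ on the edges in the direction of the tree, and zero on the others. Then $\partial f=0$, so $f\in\cyc$. The sum of $\omega$ along any closed path in the tree is zero, whence $\|df\|\le C_D\|\omega\|\,\|d\chi\|$. Taking $\chi$ slowly varying, we get $\lambda_1=0$ for every $D$.

The tree itself has no nonzero finite cycles, so $\lambda_1=+\infty$ there. Hence the assumption $\beta=0$ cannot be dropped from Corollary \ref{cor:gaps}.

\section{Appendix: some technical proofs}\label{sec:appendix}

\begin{proof}[Proof of Lemma \ref{lem:trace}]
For an invariant operator $A$, apply \eqref{eq:mtp} to
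$$
\theta(x,y)=\sum_{c\ni x}\ \sum_{c'\ni y}\frac{\langle A\one_c,\one_{c'}\rangle^2}{|c|\,|c'|}.
$$
This gives $\tau(A^*A)=\tau(AA^*)$, and the first assertion follows by polarization. The second follows from $\tau(M(B-A))=\tau(M^{1/2}(B-A)M^{1/2})\ge0$.

Since $G$ is infinite and connected, $d$ is injective on $\ell^2(V)$, so $N_0(0)=0$. In the polar decomposition $d=UL^{1/2}$, the operator $U$ is an invariant isometry onto $\clos d\ell^2(V)$, and $d\partial=ULU^*$. So $\one_{(0,\eta]}(d\partial)=U\one_{(0,\eta]}(L)U^*$, and the third assertion follows from the first.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:beta}]
Let $A$ run through a F\o lner sequence. Testing $L$ on the indicator of $A$ gives $\lambda_0=0$. Let $E(A)$ be the set of edges with both ends in $A$, so that $\card E(A)/\card A\to k/2$. The cycles supported on $E(A)$ form a subspace $Z_A\subset\cyc$, and
$$
\card E(A)-\card A\le\dim Z_A=\sum_{e\in E(A)}\langle\pr_{Z_A}\one_e,\one_e\rangle\le\card A\cdot\tau\big(\pr_{\cyc}\big).
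$$
Thus $\tau(\pr_{\cyc})\ge k/2-1$. Taking traces in \eqref{eq:hodge} gives $k/2=1+\beta+\tau(\pr_{\cyc})$, so $\beta=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conj}]
Let $G$ be obtained from the $1$-skeleton of $X$ by deleting loops and merging parallel edges. It is a Cayley graph of the group. Let $D\ge3$ bound the lengths of the relators. Given a finite cycle $z$ in $G$, define two cochains on the edges of $X$. The first, $\hat z$, is the pull-back of $z$, extended by zero on loops. The second, $z'$, carries the value $z(e)$ on one chosen edge above each $e$ and is zero elsewhere. Then $z'$ is a finite cycle, $\|z'\|=\|z\|$ and $\langle\hat z,z'\rangle=\|z\|^2$. By \eqref{eq:paths}, $\|d_X\hat z\|\le C\|dz\|$ with $C$ independent of $z$.

Since $X$ is simply connected, $z'$ is a boundary. Suppose that the restricted Laplacian $\Delta_X$ in the statement is bounded below by $\kappa>0$. Then $h:=d_X\Delta_X^{-1}z'$ satisfies $\partial_Xh=z'$ and $\|h\|\le\kappa^{-1/2}\|z\|$. Hence
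$$
\|z\|^2=\langle d_X\hat z,h\rangle\le C\kappa^{-1/2}\|dz\|\,\|z\| .
$$
So $\lambda_1>0$ for $G$, contrary to Theorem \ref{th:main}.
\end{proof}

\end{document}
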